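\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\Ex}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}
\renewcommand{\Pr}{\mathop{\mathrm{Pr}}\nolimits}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\KL}[2]{D(#1\,\Vert\,#2)}
\newcommand{\act}{\mathrm{act}}
\newcommand{\pmax}{p_{\max}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Faster algorithms for network reliability at all failure probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We improve the running times for all-terminal network reliability.
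  For a graph with $n$ vertices, $m$ edges and reliability $Z$, we give
  \begin{itemize}
    \item a $(1\pm\eps)$-approximation of $Z$ in time $\Ot(m+n\min\{n,1+\ln(1/Z)\}/\eps^2)$;
    \item an approximate sampler for connected spanning subgraphs that takes $\Ot(m)$ time for the first sample, and time near-linear in the output size for each further one;
    \item a bound on cluster-popping in terms of effective resistances, and an exact sampler that takes $\Ot(m+n^2)$ time when failure probabilities are bounded away from $1$.
  \end{itemize}
  The first two results hold for arbitrary failure probabilities and hide no dependence on them.
  The second is optimal up to logarithmic factors and settles an open problem of Chen, Guo, Zhang, and Zou.
\end{abstract}

\maketitle

\section{Introduction}

Network reliability is among the oldest \#\textbf{P}-hard counting problems \cite{Jer81,PB83}.
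In the all-terminal version, each edge $e$ of an undirected graph fails independently with probability $p_e$,
and one asks for the probability $Z$ that the remaining graph is connected.
Approximating $1-Z$ is a separate and well-studied problem \cite{CLP25}, which does not give a relative approximation when $Z$ is small.
The first fully polynomial-time randomised approximation scheme (FPRAS) for $Z$ is due to Guo and Jerrum \cite{GJ19}.
It rests on the cluster-popping algorithm of Gorodezky and Pak \cite{GP14}, which yields exact samples of connected spanning subgraphs.
Guo and He \cite{GH20} determined the worst-case cost of cluster-popping and asked whether other methods can do better.
Faster algorithms have since come from Markov chains \cite{CGZZ24} and from sparsification \cite{FGZ26},
and Chen and Liu \cite{CL26} have given a polynomial-time algorithm for the rooted problem in arbitrary directed graphs.

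This paper improves the known running times for undirected graphs.
The input has $n$ vertices and $m$ edges, and $\pmax=\max_e p_e$.
The notation $\Ot(\cdot)$ hides powers of $\log(m/\eps)$ or $\log(m/\delta)$, where $\eps$ and $\delta$ are error parameters.
It never hides a dependence on the $p_e$.
There are three tasks.
\begin{itemize}
  \item
    \emph{Approximate counting.}
    The FPRAS of Guo and He takes $\Ot\big(\frac{mn^2}{\eps^2(1-\pmax)}\log\frac1{1-\pmax}\big)$ time.
    Chen, Guo, Zhang, and Zou \cite{CGZZ24} saved a factor of $n$, with the same dependence on $\pmax$.
    The best previous bound that we know of is $\Ot(m+n^2/\eps^2)$ for a \emph{fixed} failure probability,
    due to Feng, Guo, and Zhang \cite[Appendix A]{FGZ26}.
    Its hidden constant is unbounded as that probability tends to $1$.

    Our main result, Theorem~\ref{thm:main}, is an FPRAS with running time
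    \begin{align*}
      \Ot\left(m+\frac{n\cdot\min\{n,\,1+\ln(1/Z)\}}{\eps^2}\right)
    \end{align*}
    for arbitrary failure probabilities.
    So the dependence on $\pmax$ disappears.
    The time for constant $\eps$ is also near-linear whenever $\ln(1/Z)=\Ot(m/n)$,
    and it is $\Ot(m+n^{2-\gamma})$ whenever $Z\ge\exp(-n^{1-\gamma})$ with $0<\gamma<1$.
    The latter covers every graph of edge connectivity $\Omega(\log n)$ at any fixed failure probability (Corollary~\ref{cor:cuts}).
  \item
    \emph{Approximate sampling.}
    The sampler of \cite{CGZZ24} takes $\Ot\big(\frac{m}{1-\pmax}\big)$ time,
    and its authors leave improving the dependence on $\pmax$ as an open problem.

    We sample within total variation distance $\delta$ in $O(m\log^3(m/\delta))$ time for all failure probabilities (Theorem~\ref{thm:sampler}).
    After $\Ot(m)$ preprocessing, the time per sample is near-linear in the expected size of a sample (Theorem~\ref{thm:sublinear}).
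  \item
    \emph{Exact sampling.}
    The fastest exact sampler that we know of is still cluster-popping, with the bound $O\big(m+\frac{\pmax}{1-\pmax}mn\big)$ of \cite{GH20}.

    We show that the expected number of resamplings at a vertex is at most its effective resistance to the root (Theorem~\ref{thm:popping}).
    This refines the bound of Guo and He, and determines the worst-case constant in front of $n^3$, which they left open, to be $4/27$.
    We also sample exactly in $\Ot(m+n^2)$ time when $\pmax$ is bounded away from $1$ (Theorem~\ref{thm:exact}).
\end{itemize}

A tool common to all three tasks is a comparison between connected subgraphs and electrical networks (Lemma~\ref{lem:resistance}).
Among other things, it gives upper bounds on edge marginals that are easy to compute and that survive random sparsification.
This lets us adapt domain sparsification \cite{AD20,ALV22}.
The result of Anari, Liu, and Vuong \cite{ALV22} is for strongly Rayleigh distributions, and ours is not one, already for three parallel edges.

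Our basic Markov chain is a continuous-time version of the walk in \cite{CGZZ24}.
Its mixing analysis follows known lines \cite{CGM21,CFYZ21,AJKPV22,CE22}, and what is new is the implementation.
We avoid wasting time on bridges by maintaining random even subgraphs, a device that Pritchard and Thurimella \cite{PT11} used to find small cuts in static graphs.
For counting, we take the contraction of well-connected parts from \cite{FGZ26} and annealing on a spanning tree from \cite{GH20}.
The dependence on $\ln(1/Z)$ comes from a second annealing stage, whose variance is controlled by log-concavity.

We do not obtain a near-linear time FPRAS for all inputs.
For a fixed failure probability and $Z=e^{-\Theta(n)}$, our bound is no better than that of \cite{FGZ26}.
Section~\ref{sec:conclusion} describes an obstacle to going further.

\section{Connected spanning subgraphs}

Throughout, $G=(V,E)$ is a connected loopless multigraph and $0<p_e<1$.
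Loops created by contraction are deleted.
Arithmetic on real numbers, including $\exp$ and $\ln$, and drawing a uniform real number have unit cost.

Let $H_t$ be the random spanning subgraph that contains each edge $e$ independently with probability $1-p_e^t$, and let $H=H_1$.
The reliability is $Z=Z(G)=\Pr(H\text{ is connected})$, and we put $\ell:=\ln(1/Z)$.
The \emph{weight} of $e$ is $w_e:=(1-p_e)/p_e$.
For a vector $z$ and $S\subseteq E$, write $z^S=\prod_{e\in S}z_e$.
Let $\Omega$ be the family of $S\subseteq E$ for which $(V,S)$ is connected, and let
\begin{align*}
  W:=\sum_{S\in\Omega}w^S,\qquad \pi(S):=\frac{w^S}{W}\quad(S\in\Omega).
\end{align*}
Thus $Z=W\prod_ep_e$, and $\pi$ is the law of $H$ conditioned on being connected.
Fix a maximum-weight spanning tree $T^*$.
The set $S^*:=T^*\cup\{e: w_e\ge1\}$ maximises $w^S$ over $\Omega$, so $\pi(S^*)\ge2^{-m}$.

\subsection{Log-concavity}

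\begin{proposition}[\cite{BH20,ALOV18}]\label{prop:lc}
  The polynomials $\sum_{S\in\Omega}z^S$ and $\sum_{S\in\Omega}z^{E\setminus S}$ are log-concave on $\mathbb{R}_{>0}^E$.
\end{proposition}

The first is the limit as $q\to0$ of $\sum_{S\subseteq E}q^{n-1-\mathrm{rank}(S)}z^S$, which is log-concave for $0<q\le1$ by \cite[Theorems 4.10 and 2.30]{BH20}.
The second enumerates the independent sets of the cographic matroid, so it is covered by \cite[Theorem 4.1]{ALOV18}.

For a distribution $\nu$ on $\Omega$, write $\nu_e=\Pr_{S\sim\nu}(e\in S)$, and let $\KL{\nu}{\pi}$ be the relative entropy.
Define $\psi(x,y):=x\ln(x/y)-x+y\ge0$, with $\psi(0,y)=y$.
The next lemma is a form of entropic independence \cite{AJKPV22}.

\begin{lemma}\label{lem:EI}
  Both $\sum_e\psi(\nu_e,\pi_e)$ and $\sum_e\psi(1-\nu_e,1-\pi_e)$ are at most $\KL{\nu}{\pi}$.
\end{lemma}
\begin{proof}
  The concave function $\ln\Ex_\pi z^S$ lies below its tangent plane $\sum_e\pi_e(z_e-1)$ at the all-ones vector.
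  By the variational formula for relative entropy,
  \begin{align*}
    \KL{\nu}{\pi}\ge\Ex_\nu\ln z^S-\ln\Ex_\pi z^S\ge\sum_e\big(\nu_e\ln z_e-\pi_e(z_e-1)\big).
  \end{align*}
  Let $z_e\to\nu_e/\pi_e$.
  For the second sum, argue in the same way with $E\setminus S$; bridges of $G$ contribute zero.
\end{proof}

\subsection{Effective resistances}

Regard $w_e$ as the conductance of $e$.
Let $R(u,v)$ be the effective resistance between $u$ and $v$, and let $R_e$ be the one between the ends of $e$.
Let $W_{u|v}$ be the sum of $w^S$ over those $S$ for which $(V,S)$ has exactly two components, one containing $u$ and the other $v$.

\begin{lemma}\label{lem:resistance}
  For distinct $u,v\in V$, we have $W_{u|v}/W\le R(u,v)$.
  Consequently, $\pi_e\le w_e(1+R_e)$ for every edge $e$.
\end{lemma}
\begin{proof}
  Order the edges.
  For a forest $F$, let $\act(F)$ be the set of $e\notin F$ such that $F+e$ contains a cycle whose last edge is $e$,
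  and let $\Phi(F):=\prod_{e\in\act(F)}(1+w_e)$.
  Scanning a set $S$ in order and dropping each edge that closes a cycle produces a forest with the same components as $S$.
  This forest is $F$ exactly when $F\subseteq S\subseteq F\cup\act(F)$; this is Crapo's decomposition \cite{Cra69}.
  Hence
  \begin{align*}
    W=\sum_Tw^T\Phi(T)\qquad\text{and}\qquad W_{u|v}=\sum_Fw^F\Phi(F),
  \end{align*}
  where $T$ ranges over spanning trees and $F$ over two-component spanning forests that separate $u$ from $v$.
  Kirchhoff's formula says that $R(u,v)=\sum_Fw^F/\sum_Tw^T$.
  So if $\mathbf T$ and $\mathbf F$ are drawn from these two families in proportion to their weights, then
  \begin{align*}
    \frac{W_{u|v}}{W}=R(u,v)\cdot\frac{\Ex\Phi(\mathbf F)}{\Ex\Phi(\mathbf T)}.
  \end{align*}

  Add a new edge $f=uv$ to $G$.
  The weighted random spanning tree of $G+f$ has the law of $\mathbf F+f$ given that it contains $f$, and the law of $\mathbf T$ given that it does not.
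  By a theorem of Feder and Mihail \cite{FM92} (see \cite[Theorem 4.6]{LP16}),
  the presence of $f$ is negatively correlated with every increasing event that does not depend on $f$.
  Thus $\mathbf T$ stochastically dominates $\mathbf F$, and they can be coupled so that $\mathbf F\subseteq\mathbf T$.
  An edge of $\act(\mathbf F)$ then lies outside $\mathbf T$ and closes the same cycle in $\mathbf T$.
  So $\Phi(\mathbf F)\le\Phi(\mathbf T)$, which proves the first claim.

  If $e=uv$ and $e\in S\in\Omega$, then $S-e$ is counted in $W$ or in $W_{u|v}$.
  Hence $\pi_e\le w_e(W+W_{u|v})/W$.
\end{proof}

\subsection{Contraction}

Feng, Guo, and Zhang \cite{FGZ26} reduce the number of edges by contracting highly connected subgraphs.
We need a version for arbitrary probabilities.
Its size bound is in the spirit of the sampling lemma of \cite{KKT95}.

\begin{lemma}\label{lem:contract}
  Let $0<\eps\le1/2$.
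  In $O(m\log n)$ time one can compute a random partition of $V$ such that the graph $G'$ obtained by identifying each class satisfies
  \begin{align*}
    \Ex\sum_{e\in E(G')}(1-p_e)=O(n\log n\log(n/\eps)),
  \end{align*}
  and such that $(1-\eps)Z(G')\le Z(G)\le Z(G')$ with probability at least $0.99$.
\end{lemma}
\begin{proof}
  Let $K=\lceil\log_2(n/\eps)\rceil$ and $k=\lceil\log_2(100n^2)\rceil$.
  Draw $k$ independent copies of $H_{1/K}$, and put two vertices in the same class if they are connected in every copy.

  Couple the graphs $H_t$ by letting $e$ arrive at an exponential time of rate $a_e:=\ln(1/p_e)\ge1-p_e$.
  The expected number of components decreases at rate
  $f(t)=\sum_ea_e\Pr(\text{the ends of $e$ are disconnected in }H_t)$.
  As $f$ is non-increasing and has integral at most $n$, we get $f(1/K)\le Kn$.
  An edge of $G'$ has its ends disconnected in some copy, so the expectation in the statement is at most $kKn$.

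  With probability at least $1-n^22^{-k}\ge0.99$, every pair of vertices in a common class is connected in $H_{1/K}$ with probability at least $1/2$.
  Fix such a partition.
  Since $H$ is distributed as a union of $K$ independent copies of $H_{1/K}$,
  with probability at least $1-n2^{-K}\ge1-\eps$ each class lies within one component of $H$.
  The event that $H$ becomes connected when the classes are identified has probability $Z(G')$.
  Both events are increasing, and their intersection is the event that $H$ is connected.
  Harris' inequality finishes the proof.
\end{proof}

\section{Cluster-popping}\label{sec:popping}

Replace each edge $e$ by two opposite arcs, each present independently with probability $1-p_e$, and fix a root $r$.
A \emph{cluster} is a non-empty set of vertices that avoids $r$ and has no present arc leaving it.
Distinct minimal clusters are disjoint.
Cluster-popping draws all arcs and then, while there is a cluster, redraws the arcs whose tails lie in minimal clusters.
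We use three known facts.
\begin{enumerate}
  \item The output has the product distribution conditioned on every vertex reaching $r$ \cite{GP14}.
  \item A set $C$ is popped $q_C/q_\emptyset$ times in expectation.
    Here $q_C$ is the probability under the product distribution that $C$ is the only minimal cluster, and $q_\emptyset$ is the probability that there is none
    (\cite{GJL19}; see \cite[Section 2]{GH20}).
  \item The algorithm can be run in time linear in the number of variables drawn \cite[Section 3.2]{GH20}.
\end{enumerate}

The directed and undirected models are linked as follows \cite{GJ19}.
Run breadth-first search from a set $I$, examining an edge $uv$ only when $u$ has been reached and $v$ has not.
In the directed model, examine the arc $v\to u$ instead.
The two transcripts have the same law.
So every vertex reaches $I$ with the same probability that every component of $H$ meets $I$.
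For $I=\{r\}$, keeping the transcript and drawing the unexamined variables afresh
converts a sample of either conditional distribution into a sample of the other in $O(m)$ time.

\subsection{Expected running time}

\begin{theorem}\label{thm:popping}
  For $v\ne r$, the expected number of times that cluster-popping resamples the arcs out of $v$ is $W_{r|v}/W\le R(r,v)$.
  In expectation it therefore draws at most $2m+\sum_v\deg(v)R(r,v)$ variables.
\end{theorem}
\begin{proof}
  Every vertex reaches $\{r,v\}$ if and only if every minimal cluster contains $v$.
  As minimal clusters are disjoint, this event has probability $q_\emptyset+\sum_{C\ni v}q_C$.
  By the search above, this equals $(W+W_{r|v})\prod_ep_e$, while $q_\emptyset=W\prod_ep_e$.
  Hence $\sum_{C\ni v}q_C/q_\emptyset=W_{r|v}/W$, and Lemma~\ref{lem:resistance} applies.
\end{proof}

Since $R(r,v)\le\frac{\pmax}{1-\pmax}\mathrm{dist}(r,v)$, this implies the bound of \cite{GH20}.
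For fixed $\pmax$ it gives, for instance, $O(n)$ on bounded-degree expanders and $O(n\log n)$ on square grids.

\subsection{A tight example}

Consider simple graphs with $p_e=p$ for all $e$.
We claim that the largest expected number of resampled variables, over all $n$-vertex graphs and all roots, is
$\big(\frac4{27}+O(\frac1n)\big)\frac{p}{1-p}n^3$.

Let $d$ be the greatest distance from $r$, and take a shortest path of length $d$.
Any other vertex has at most three neighbours on it, so $2m\le(n-d)^2+8n$.
Theorem~\ref{thm:popping} and $d(n-d)^2\le4n^3/27$ give the upper bound.
For the lower bound, take the lollipop graph of \cite{GH20} with a path of $\lfloor n/3\rfloor$ edges, rooted at its free end.
For $v$ in the clique, deleting a path edge from a member of $\Omega$ gives a set counted in $W_{r|v}$, and these sets are distinct.
So $W_{r|v}/W\ge\lfloor n/3\rfloor\frac p{1-p}$, and the degrees in the clique sum to $4n^2/9+O(n)$.

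\subsection{A faster exact sampler}

\begin{theorem}\label{thm:exact}
  One can sample exactly from $\pi$ in expected time $O\big(m\log n+\frac{\pmax}{(1-\pmax)^2}n^2\log^2n\big)$.
\end{theorem}
\begin{proof}
  Repeat the following trial.
  Draw $G'$ by Lemma~\ref{lem:contract} with $\eps=1/2$, and sample a connected spanning subgraph of $G'$ by cluster-popping.
  Add each edge $e$ inside a class independently with probability $1-p_e$.
  Accept if the result is connected in $G$.

  Given the partition, the proposal is $H$ conditioned on an event that is implied by connectivity.
  So an accepted proposal has law $\pi$, and the acceptance probability is $Z(G)/Z(G')$.
  Trials are independent and succeed with probability at least $0.49$.
  The expected number of edges of $G'$ is $O(n\log^2n/(1-\pmax))$, and Theorem~\ref{thm:popping} bounds the cost of a trial.
\end{proof}

\section{Sampling in near-linear time}

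Both approximate samplers come from one family of Markov chains, a form of field dynamics \cite{CFYZ21}.
For $\rho\in(0,1]^E$, a step of the chain $P_\rho$ from $S\in\Omega$ is as follows.
\begin{enumerate}
  \item Let $X$ contain each edge $e$ independently with probability $\rho_e$, and put $U=S\cup X$.
  \item Move to a random connected spanning subgraph of $(V,U)$, drawn with weights $w_e/\rho_e$.
\end{enumerate}

\subsection{Mixing time}

When $S\sim\nu$, let $\bar\nu$ be the law of $U$, and let $\nu^U$ be the conditional law of $S$ given $U$.
For $S\subseteq U$ we have $\Pr(U\mid S)=\rho^{U\setminus S}(1-\rho)^{E\setminus U}$.
Hence $\pi^U$ is the distribution in step (2), and $\pi$ is stationary.
Define
\begin{align*}
  J(\rho):=\Ex_{U\sim\bar\nu}\KL{\nu^U}{\pi^U}=\KL{\nu}{\pi}-\KL{\bar\nu}{\bar\pi},
\end{align*}
where the equality is the chain rule.
Then $J$ is continuous, $J(\mathbf 1)=\KL{\nu}{\pi}$, and the data processing inequality gives
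\begin{align}\label{eqn:decay}
  \KL{\nu P_\rho}{\pi}\le\KL{\nu}{\pi}-J(\rho).
\end{align}
The entropy bounds that we prove are continuous in $\nu$.
By mixing $\nu$ with a little of $\pi$, we may assume in their proofs that $\nu$ has full support.

\begin{lemma}\label{lem:derivative}
  If $\rho_e<1$, then
  $\rho_e\,\partial J/\partial\rho_e=\Ex_{U\sim\bar\nu}\big[\mathbf 1_{e\in U}\,\psi(1-\nu^U_e,1-\pi^U_e)\big]$.
\end{lemma}
\begin{proof}
  Let $h=\bar\nu/\bar\pi$ and $\partial=\rho_e\,\partial/\partial\rho_e$.
  Then $\partial\KL{\bar\nu}{\bar\pi}=\sum_U\big(\ln h(U)\,\partial\bar\nu(U)-h(U)\,\partial\bar\pi(U)\big)$.
  Pair each $U\ni e$ in the support with $U-e$, and put $x=1-\nu_e^U$ and $y=1-\pi_e^U$.
  If $U-e$ is disconnected, then $x=y=0$ and the pair contributes nothing.
  Otherwise, the formula for $\Pr(U\mid S)$ gives
  \begin{align*}
    \partial\bar\nu(U)=-\partial\bar\nu(U-e)=x\bar\nu(U),\qquad
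    \partial\bar\pi(U)=-\partial\bar\pi(U-e)=y\bar\pi(U),\qquad
    h(U-e)=\tfrac xy\,h(U).
  \end{align*}
  So the pair contributes $\bar\nu(U)\big(-x\ln(x/y)-y+x\big)=-\bar\nu(U)\psi(x,y)$.
\end{proof}

Let $Q$ be the generator of the following continuous-time chain on $\Omega$.
Each absent edge is inserted at rate $1$, and each present edge $e$ that is not a bridge of the current subgraph is deleted at rate $1/w_e$.

\begin{lemma}\label{lem:mixing}
  For all $\nu$ and $t\ge0$, we have $\KL{\nu e^{tQ}}{\pi}\le e^{-t}\KL{\nu}{\pi}$.
\end{lemma}
\begin{proof}
  Let every $\rho_e$ equal $\theta$.
  Lemma~\ref{lem:derivative}, together with Lemma~\ref{lem:EI} for $\pi^U$, gives $\theta J'(\theta)\le J(\theta)$.
  So $J(\theta)\ge\theta J(1)$, and by \eqref{eqn:decay} the chain $P_\theta$ contracts relative entropy by a factor $1-\theta$.

  As $\theta\to0$, step (1) adds a given absent edge with probability $\theta$.
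  Step (2) removes just a given non-bridge $e$ with probability $\theta/w_e+O(\theta^2)$.
  Two or more changes have probability $O(\theta^2)$.
  Thus $P_\theta=I+\theta Q+O(\theta^2)$, and $e^{tQ}=\lim_{k\to\infty}P_{t/k}^k$.
\end{proof}

\subsection{An efficient implementation}

Let $0<\delta<1/2$.
Start the chain $Q$ at $S^*$ and run it until time $t=\ln(2m/\delta^2)$.
The initial relative entropy is at most $m$, so by Lemma~\ref{lem:mixing} and Pinsker's inequality the final law is within $\delta/2$ of $\pi$.
There are at most $mt$ insertions in expectation, and at most $m$ more deletions than insertions.
So the expected number of jumps is at most $m(2t+1)$, however large the deletion rates are.

The difficulty is to choose the next edge to delete.
Proposing an edge and rejecting it if it is a bridge is too slow when weights are small,
and a single jump can change the status of $\Omega(n)$ bridges.
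We use instead that a uniformly random even subgraph of $S$ (one with all degrees even) contains no bridge of $S$,
and contains each other edge of $S$ with probability $1/2$.

We maintain a spanning tree $T$ of $S$ with the deterministic algorithm of \cite{HLT01}.
It takes $O(\log^2n)$ amortised time per update, and changes $T$ only by replacing a deleted tree edge.
We also maintain even subgraphs $C_1,\dots,C_b$ of $S$, where $b=\lceil c\ln(m/\delta)\rceil$ for a large constant $c$.
Initially they are independent and uniform, which is arranged by choosing the non-tree edges with fair coins.
Write $\gamma_e$ for the cycle in $T+e$, and $c_e$ for the number of $j$ with $e\in C_j$.
We simulate two kinds of event.
\begin{itemize}
  \item Each $e\notin S$ rings at rate $1$.
    Insert $e$, and for each $j$ independently replace $C_j$ by $C_j\mathbin\triangle\gamma_e$ with probability $1/2$.
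  \item Each pair $(j,e)$ with $e\in C_j$ rings at rate $4/(bw_e)$.
    Accept the ring with probability $\min\{1,b/(4c_e)\}$.
    On acceptance, if $e\in T$, first exchange it in $T$ for its replacement edge.
    Then replace $C_i$ by $C_i\mathbin\triangle\gamma_e$ for every $i$ with $e\in C_i$, and delete $e$.
\end{itemize}

\begin{lemma}\label{lem:simulation}
  At time $t$, the law of $S$ in this simulation is within $\delta/2$ of its law under $Q$.
  The simulation takes $O(mtb\log m)$ expected time.
\end{lemma}
\begin{proof}
  An edge $e\in S$ is deleted at rate $\min\{1,4c_e/b\}/w_e$, and bridges have $c_e=0$.
  So the rates are those of $Q$ as long as $c_e\ge b/4$ for every non-bridge $e$.

  Consider the ideal process in which $S$ follows $Q$ and the $C_j$ are updated as above at each jump.
  Condition on the trajectory of $S$, which determines all the cycles $\gamma_e$ that are used.
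  We claim that after each jump the $C_j$ are independent uniform even subgraphs of $S$.
  For an insertion, the update is a bijection from pairs of an even subgraph of $S$ and a coin to even subgraphs of $S+e$.
  For a deletion, it is an $\mathbb F_2$-linear map onto the even subgraphs of $S-e$.
  Both preserve uniformity, which proves the claim.
  By Hoeffding's inequality, some non-bridge has $c_e<b/4$ at some point before time $t$ with probability at most
  $(m(2t+1)+1)\,m\,e^{-b/8}\le\delta/2$.
  The two processes can be coupled to agree until that happens.

  The bound $m(2t+1)$ on the expected number of jumps also holds for the simulation.
  Every ring is accepted with probability at least $1/4$, so $O(mt)$ rings occur in expectation.
  For each $j$, keep the non-tree edges of $C_j$ in a balanced search tree with subtree sums of $1/w_e$, and keep a top tree \cite{AHLT05} on $T$.
  A top tree is a hierarchy of subtrees of depth $O(\log n)$, each with a distinguished (possibly empty) path.
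  It supports linking, cutting and exposing a path by $O(\log n)$ splits and joins.
  At each node, store the sums of $1/w_e$ over path edges in $C_j$, over path edges not in $C_j$, and over off-path edges in $C_j$.
  Store also a lazy flag that complements $C_j$ along the path.
  These data are maintained in constant time per split or join.
  In $O(\log m)$ time we can then test membership in $C_j$, add $\gamma_e$ to $C_j$, read the total rate of $C_j$,
  or descend from the root to draw $e\in C_j$ in proportion to $1/w_e$.
  Thus a ring costs $O(b\log m)$ amortised time, and the initialisation costs $O(bm\log m)$.
\end{proof}

Lemmas~\ref{lem:mixing} and~\ref{lem:simulation} together give the sampler.

\begin{theorem}\label{thm:sampler}
  For arbitrary failure probabilities and $0<\delta<1/2$,
  one can sample within total variation distance $\delta$ of $\pi$ in expected time $O(m\log^3(m/\delta))$.
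\end{theorem}

By the conversion in Section~\ref{sec:popping}, the same bound holds for root-connected subgraphs of bi-directed graphs.

\subsection{Repeated sampling}

Let $s:=n+\sum_e(1-p_e)$.
A sample from $\pi$ has at least $n-1$ edges, and $\pi_e\ge1-p_e$ by Harris' inequality, so its expected size is $\Omega(s)$.
We match this by running $P_\rho$ with $\rho_e$ a little larger than the bound of Lemma~\ref{lem:resistance}.
First we estimate the resistances, grouping the edges by scale as in \cite{KLP16}.

\begin{lemma}\label{lem:tau}
  In $\Ot(m)$ expected time one can compute numbers $\tau_e\ge1/m$ such that, with probability at least $1-\delta$,
  we have $\tau_e\ge w_eR_e$ for all $e$ and $\sum_e\tau_e=O(n)$.
\end{lemma}
\begin{proof}
  Assume $m\ge2$, and let $E_i=\{e: m^{2i}\le w_e<m^{2i+2}\}$.
  For each non-empty $E_i$, form $G_i$ by deleting every $E_j$ with $j<i$, contracting every $E_j$ with $j>i+1$, and discarding isolated vertices.
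  These graphs have $O(m)$ edges in total and can be built with a union-find structure.
  The weights in each are within a factor $m^4$ of one another.
  So the algorithm of Spielman and Srivastava \cite{SS11}, applied to each component and amplified by taking medians,
  gives estimates $\widetilde R_e\in[R_e^{G_i},2R_e^{G_i}]$ for all $i$ and $e\in E_i$ in total time $\Ot(m)$.
  Here $R_e^{G_i}=0$ if $e$ becomes a loop.
  Put $\tau_e=w_e\widetilde R_e+2/m$.

  The unit electrical flow between the ends of $e\in E_i$ in $G_i$ passes at most one unit through each vertex.
  It extends to a flow in $G$ that sends at most one unit along each edge of a spanning forest of the contracted edges.
  Thomson's principle gives $R_e\le R_e^{G_i}+nm^{-2i-4}$, so $\tau_e\ge w_eR_e$.
  Let $r_i$ be the rank of $\bigcup_{j\ge i}E_j$ in the graphic matroid.
  By Foster's theorem, $\sum_{e\in E_i}w_eR_e^{G_i}\le r_i-r_{i+2}$, and these bounds sum to at most $2n$.
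\end{proof}

\begin{lemma}\label{lem:sparse}
  Let $L\ge15$, and suppose that $\rho_e\ge\max\{1/m,\min\{1,Lw_e(1+R_e)\}\}$ for all $e$.
  If $\nu\le2^m\pi$ pointwise, then
  \begin{align*}
    \KL{\nu P_\rho}{\pi}\le\Big(1-\frac1{1+\ln m}\Big)\KL{\nu}{\pi}+ne^{-L/8}(m+1)\ln m.
  \end{align*}
\end{lemma}
\begin{proof}
  We need the following inequality.
  If $0<y<1/e$ and $K=\ln(1/y)-1$, then
  \begin{align}\label{eqn:psi}
    \phi(x):=\psi(x,y)-K\psi(1-x,1-y)\ge0\qquad\text{for }0\le x\le1.
  \end{align}
  Indeed, $\phi''(x)=1/x-K/(1-x)$, so $\phi$ is convex up to $1/(K+1)$ and concave afterwards.
  The first interval contains $y$, where $\phi=\phi'=0$, so $\phi\ge0$ on it.
  On the second, use concavity and $\phi(1)=(K+1)y>0$.

  For $0\le t\le\ln m$, let $\rho_e(t)=\min\{1,e^t\rho_e\}$ and $J(t)=J(\rho(t))$, so that $J(\ln m)=\KL{\nu}{\pi}$.
  Call $e$ \emph{active} if $\rho_e(t)<1$.
  By Lemma~\ref{lem:derivative}, for all but finitely many $t$,
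  \begin{align}\label{eqn:Jprime}
    J'(t)=\Ex_{U\sim\bar\nu}\sum_{\text{active }e\in U}\psi(1-\nu_e^U,1-\pi_e^U).
  \end{align}
  Call $U$ \emph{good} if its Laplacian with weights $w_e/\rho_e(t)$ is at least half the Laplacian of $G$ in the positive semidefinite order.
  The matrix Chernoff bound \cite{Tro12} says that a sum of independent positive semidefinite $d\times d$ matrices of norm at most $1/L$,
  whose mean is the identity, has an eigenvalue below $1/2$ with probability at most $de^{-L/8}$.
  Apply it to the edges of $X$, normalised by the Laplacian of $G$.
  An active edge has norm $w_eR_e/\rho_e(t)\le1/L$, and the other edges are deterministic and can be split into small pieces.
  Since $U\supseteq X$, whatever $S$ is, $U$ is bad with probability at most $\eta:=ne^{-L/8}$.

  If $U$ is good, its effective resistances are at most twice those of $G$.
  For active $e\in U$, Lemma~\ref{lem:resistance} then gives
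  \begin{align*}
    \pi_e^U\le\frac{w_e(1+2R_e)}{e^t\rho_e}\le\frac{2e^{-t}}{L}\le e^{-t-2}.
  \end{align*}
  By \eqref{eqn:psi} and the first bound of Lemma~\ref{lem:EI}, the sum in \eqref{eqn:Jprime} is at most $\KL{\nu^U}{\pi^U}/(t+1)$.

  If $U$ is bad, the second bound of Lemma~\ref{lem:EI} shows that the sum is at most $\KL{\nu^U}{\pi^U}$.
  This is at most $m+\ln(\bar\pi(U)/\bar\nu(U))$, because $\nu^U/\pi^U=(\nu/\pi)\cdot\bar\pi(U)/\bar\nu(U)$.
  As $\bar\nu(U)\ln(\bar\pi(U)/\bar\nu(U))\le\bar\pi(U)$, bad sets contribute at most $\eta(m+1)$ to \eqref{eqn:Jprime}.

  Altogether $J'(t)\le J(t)/(t+1)+\eta(m+1)$, so the derivative of $J(t)/(t+1)$ is at most $\eta(m+1)$.
  Integrating gives $J(0)\ge\KL{\nu}{\pi}/(1+\ln m)-\eta(m+1)\ln m$, and we conclude by \eqref{eqn:decay}.
\end{proof}

For annealing we must allow the graph to change between samples.
A \emph{boost} of $G$ is obtained by adding, or raising the weights of, a set $A$ of at most $n$ edges.
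The set $A$ may be empty.

\begin{theorem}\label{thm:sublinear}
  Let $0<\delta<1/2$.
  There is a preprocessing step, taking $\Ot(m)$ expected time, after which the following holds with probability at least $1-\delta$.
  Given any boost of $G$, one can sample within total variation distance $\delta$ of its distribution $\pi$ in $\Ot(s)$ expected time.
\end{theorem}
\begin{proof}
  Compute $T^*$, $S^*$ and the numbers $\tau_e$.
  Let $L=\lceil c\ln(m/\delta)\rceil$ for a large constant $c$, and let $\rho_e=\min\{1,L(w_e+\tau_e)\}$.
  Since $\min\{1,w_e\}\le2(1-p_e)$, we have $\sum_e\rho_e=O(Ls)$ and $\abs{S^*}=O(s)$.
  Group the edges by $\lfloor\log_2\rho_e\rfloor$.
  Skipping through each group with geometric random variables and then thinning generates $X$ in $\Ot(s)$ expected time.

  Given a boost, set $\rho_e=1$ on $A$.
  A boost does not increase any resistance, so Lemma~\ref{lem:sparse} applies to the boosted graph, which has $m'\le m+n$ edges.
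  One of its maximum-weight spanning trees lies in $T^*\cup A$.
  Hence we can find a state $S_0$ of maximum weight in $\Ot(s)$ time.
  The point mass at $S_0$ is at most $2^{m'}\pi$, and $P_\rho$ preserves this bound.
  After $k=O(\log m\log(m/\delta))$ steps, Lemma~\ref{lem:sparse} bounds the relative entropy by $\delta^2/2$, so the distance to $\pi$ is at most $\delta/2$.

  Carry out step (2) by Theorem~\ref{thm:sampler}, with error $\delta/(2k)$.
  Every set $U$ lies in the union of $S_0$ and the $k$ sets $X$, which has expected size $\Ot(s)$.
\end{proof}

\section{Faster reliability approximation}

We estimate $\ln Z$ in two stages.
The first removes the very weak connections, and the second joins every vertex to a root.
Until Section~\ref{sec:together} we assume access to exact samples from boosts of the graph, and only count samples.
Let $0<\eps\le1/2$.
In this section $n$ and $m$ need only be upper bounds on the numbers of vertices and edges.
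Both stages use stratified sampling in the following form.

\begin{lemma}\label{lem:integrate}
  Let $\Lambda$ be twice continuously differentiable on $[0,B]$.
  Suppose that $Y_t$ is a random variable with mean $\Lambda'(t)$,
  that $\Var Y_t\le\sigma(t)$ and $\abs{\Lambda''(t)}\le\sigma(t)$, and that $\int_0^B\sigma\le\Sigma$.
  Cut $[0,B]$ into $N$ equal intervals, and independently draw a uniform $t_i$ from the $i$th interval and then a copy of $Y_{t_i}$.
  Then $\frac BN\sum_iY_{t_i}$ has mean $\Lambda(B)-\Lambda(0)$ and variance at most $B\Sigma/N+(B\Sigma/N)^2$.
\end{lemma}
\begin{proof}
  The mean is immediate.
  Let $\Sigma_i$ be the integral of $\sigma$ over the $i$th interval.
  On that interval $\Lambda'$ varies by at most $\Sigma_i$, so $\Var Y_{t_i}\le N\Sigma_i/B+\Sigma_i^2$ by the law of total variance.
  Sum over $i$ and multiply by $B^2/N^2$.
\end{proof}

By Chebyshev's inequality, $N\ge200B\Sigma/\eps^2$ samples give additive error at most $\eps$ with probability at least $0.99$.

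\subsection{Light tree edges}

Call an edge \emph{light} if its weight is less than $1/(2m)$, and let $F$ be the set of light edges of $T^*$.

\begin{lemma}\label{lem:light}
  We have $\abs F\le\min\{n,2\ell\}$.
  Using $\Ot(\abs F/\eps^2)$ samples, one can estimate $\ln Z(G)-\ln Z(G/F)$ within $2\eps$ with probability at least $0.99$.
\end{lemma}
\begin{proof}
  Assume $F\ne\emptyset$.
  Since $T^*$ has maximum weight, all edges between the $\abs F+1$ components of $T^*\setminus F$ are light.
  A connected subgraph contains at least $\abs F$ of them, and their survival probabilities sum to at most $1/2$.
  Hence $Z\le2^{-\abs F}$, which gives the first claim.

  Let $\Lambda(t)=\ln\Ex\big[\mathbf 1_{H\in\Omega}\,e^{-t\abs{F\setminus H}}\big]$.
  Then $\Lambda(0)=\ln Z(G)$ and $\Lambda(\infty)=\ln Z(G/F)+\sum_{e\in F}\ln(1-p_e)$.
  Draw $S$ from the boost that multiplies the weights on $F$ by $e^t$, and let $Y_t=-\abs{F\setminus S}$.
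  Then $\Lambda'=\Ex Y_t\in[-\abs F,0]$ and $\Lambda''=\Var Y_t$.
  So Lemma~\ref{lem:integrate} applies with $\sigma=\Lambda''$ and $\Sigma=\abs F$.

  Take $B=\ln(2mn/\eps)$, and let $S$ be drawn at $t=B$.
  If $e\in F\setminus S$, the cycle that $e$ closes with a path in $S$ contains another edge $f$ joining the two components of $T^*-e$.
  Then $f\notin T^*$ and $w_f\le w_e$.
  So $S-f+e$ is connected and has at least $e^B$ times the boosted weight of $S$.
  For fixed $e$ this map is at most $m$-to-one, whence $\Pr(e\notin S)\le me^{-B}$.
  Thus $e^{\Lambda(\infty)-\Lambda(B)}=\Pr(F\subseteq S)\ge1-\eps/2$, and $\Lambda(B)$ is within $\eps$ of $\Lambda(\infty)$.
\end{proof}

\subsection{Edges to a root}

The graph $G/F$ has a spanning tree with no light edge, and $Z(G/F)\ge Z(G)$.

\begin{lemma}\label{lem:root}
  Suppose that $G$ has a spanning tree with no light edge.
  There is an algorithm that, with probability at least $0.98$,
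  uses $\Ot(\min\{n,1+\ell\}/\eps^2)$ samples and estimates $\ln Z$ within $3\eps$.
  It never uses more than $\Ot(n/\eps^2)$ samples.
\end{lemma}
\begin{proof}
  Fix a root $r$.
  For $x>0$, boost $G$ by adding an edge from each $v\ne r$ to $r$ that fails with probability $e^{-x}$.
  The reliability of this graph is
  \begin{align*}
    Z_x=\Ex\prod_C\big(1-e^{-x\abs C}\big),
  \end{align*}
  where $C$ ranges over the components of $H$ that avoid $r$.
  The same formula gives $Z_0=Z$.

  We claim that $\ln Z_x$ is concave on $x\ge0$.
  Replace each of the $d$ new edges by $k$ parallel edges of weight $x/k$.
  By Proposition~\ref{prop:lc}, the total weight of connected spanning subgraphs is log-concave in $x$.
  It equals $(1+x/k)^{kd}\,Z_{k\ln(1+x/k)}/\prod_{e\in E}p_e$, which tends to $e^{dx}Z_x/\prod_{e\in E}p_e$ as $k\to\infty$.
  The claim follows.

  \emph{The endpoints.}
  Let $x_0=\eps/(2mn^2)$ and $x_1=\ln(2n/\eps)$.
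  At $x_1$ all new edges survive with probability at least $1-\eps/2$, so $-\eps\le\ln Z_{x_1}\le0$.
  Only subgraphs with exactly two components contribute to the derivative of $Z_x$ at $0$.
  So the derivative of $\ln Z_x$ there is $\sum_{v\ne r}W_{r|v}/W$.
  The spanning tree shows that $R(r,v)\le2mn$.
  By Lemma~\ref{lem:resistance} and concavity, $0\le\ln Z_{x_0}-\ln Z\le\eps$.
  It remains to estimate $\Delta:=\ln Z_{x_1}-\ln Z_{x_0}$ within $\eps$, and to output the negative of the estimate.

  \emph{The estimator.}
  Let $B=\ln(x_1/x_0)=O(\log(m/\eps))$, $x=x_0e^t$ and $\Lambda(t)=\ln Z_x$.
  Draw a sample from the boosted graph and discard the new edges.
  The result has the law of $H$ reweighted by $\prod_C(1-e^{-x\abs C})$.
  For its components $C$ that avoid $r$, put $y_C=x\abs C$, and let
  \begin{align*}
    Y_t=\sum_Cg(y_C),\qquad\text{where } g(y)=\frac{y}{e^y-1}.
  \end{align*}
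  Differentiation gives $\Lambda'=\Ex Y_t$ and $\Lambda''=\Var Y_t+\Ex\sum_Cy_Cg'(y_C)$.
  As $0\le g\le1$, we have $0\le\Delta\le\min\{\ell,nB\}$.

  \emph{The variance.}
  Concavity of $\ln Z_x$ in $x$ says that $\Lambda''\le\Lambda'$.
  Since $g\ge0$ and $g'\le0$, it follows that both $\Var Y_t$ and $\abs{\Lambda''}$ are at most
  \begin{align*}
    \sigma(t):=\Ex\sum_C\chi(y_C),\qquad\text{where }\chi(y):=g(y)-yg'(y)=\Big(\frac{y/2}{\sinh(y/2)}\Big)^2.
  \end{align*}
  We have $\chi(y)/g(y)=y/(1-e^{-y})\le1+y$.
  Also $\chi(y)\le4e^{-y/2}$, because $\sinh u\ge u\cosh(u/2)$ for $u\ge0$.
  With $K=1+2\ln(4nB)$, using the first bound for $y\le K-1$ and the second otherwise, we get $\chi(y)\le Kg(y)+1/(nB)$.
  Therefore $\sigma\le K\Lambda'+1/B$, and Lemma~\ref{lem:integrate} applies with $\Sigma=K(\Delta+1)$.

  \emph{The number of samples.}
  As $\Delta$ is unknown, first run the estimator with $N=\lceil1000BK\rceil$.
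  Its output $\widehat\Delta$ has variance at most $(\Delta+1)^2/400$.
  So $\abs{\widehat\Delta-\Delta}\le(\Delta+1)/2$ with probability at least $0.99$.
  Then run it afresh with $N=\lceil400BK(\widehat\Delta+1)/\eps^2\rceil$.
  If the first run succeeded, this is at least $200B\Sigma/\eps^2$ and at most $\Ot((1+\Delta)/\eps^2)$.
  In any case $\widehat\Delta\le nB$.
\end{proof}

\subsection{Total running time}\label{sec:together}

\begin{theorem}\label{thm:main}
  There is a randomised algorithm that, given $G$, arbitrary failure probabilities $p_e\in(0,1)$ and $0<\eps<1$,
  with probability at least $3/4$ outputs a $(1\pm\eps)$-approximation of $Z$ within time
  \begin{align*}
    \Ot\left(m+\frac{n\cdot\min\{n,\,1+\ln(1/Z)\}}{\eps^2}\right).
  \end{align*}
  It needs no prior knowledge of $Z$, and it may be stopped after $\Ot(m+n^2/\eps^2)$ steps.
\end{theorem}
\begin{proof}
  Let $\eps\le1/2$ for now, and apply Lemma~\ref{lem:contract}.
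  By Markov's inequality, with probability at least $0.98$ the graph $G'$ has $\sum_e(1-p_e)=\Ot(n)$ and $0\le\ln Z(G')-\ln Z\le2\eps$.
  Apply Lemma~\ref{lem:light} to $G'$ and Lemma~\ref{lem:root} to $G'/F$; a graph with one vertex has reliability $1$ and needs no work.
  Both graphs are at least as reliable as $G$.
  So with probability at least $0.97$, we use $\Ot(\min\{n,1+\ell\}/\eps^2)$ samples and obtain $\ln Z$ within $7\eps$.

  Draw the samples by Theorem~\ref{thm:sublinear}, preprocessing $G'$ and $G'/F$ once each, with $\delta=(\eps/m)^c$ for a large constant $c$.
  There are never more than $\Ot(n/\eps^2)$ samples.
  So with probability at least $0.99$, the preprocessing succeeds and all samples can be coupled with exact ones.
  Drawing a sample and evaluating $Y_t$ on it takes $\Ot(n)$ expected time.
  Markov's inequality then gives the stated time bound, at the cost of a further $0.01$ in the failure probability.
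  Finally, replace $\eps$ by $\eps/14$.
\end{proof}

\begin{corollary}\label{cor:cuts}
  If every cut of $G$ fails entirely with probability at most $q$, then the time bound is $\Ot(m+(n+n^2\sqrt q)/\eps^2)$.
\end{corollary}
\begin{proof}
  We use the classical comparison of \cite{LP72}.
  While $H_t$ has $j\ge2$ components, they merge at rate at least $\frac{j-1}2\ln(1/q)$.
  So the time at which $H_t$ becomes connected is stochastically at most the maximum of $n-1$ independent exponentials of rate $\frac12\ln(1/q)$.
  Thus $Z\ge(1-\sqrt q)^{n-1}$, and $\min\{n,\ell\}\le2n\sqrt q$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The natural goal is an FPRAS that runs in time $\Ot(m/\eps^2)$ on every input, and we have neither achieved it nor ruled it out.
Any polynomial improvement on the worst case of Theorem~\ref{thm:main} for sparse graphs would have a notable consequence.
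Gluing $k$ copies of $G$ at a vertex gives a graph of reliability $Z^k$.
A factor $2$ approximation in time $O(m^{2-\gamma})$, applied with $k=\lceil1/\eps\rceil$,
would therefore give a $(1\pm\eps)$-approximation in time $O((m/\eps)^{2-\gamma})$.
It would beat the Monte Carlo rate $\eps^{-2}$ on all graphs, which no method we know of does.
This is an obstacle and not a lower bound.
The limit $p_e\to1$ also contains the problem of approximately counting spanning trees,
for which the fastest algorithm we know of takes about $m+n^{3/2}$ time \cite{LY26}.

Theorems~\ref{thm:sampler} and~\ref{thm:sublinear} settle approximate sampling up to logarithmic factors.
Whether exact sampling is possible in near-linear time remains open, even when all failure probabilities equal $1/2$.

\end{document}
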